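# Proof of the interaction-driven Lifshitz transition of dipolar lattice fermions down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has predicted that rotating the dipoles of a lattice Fermi gas changes the topology of its Fermi surface. We prove this at weak coupling for the exact thermal and ground states on the square lattice, keeping the full $1/r^3$ interaction. The Van Hove singularities are split by $2\Delta$, with $\Delta\approx1.274\,c_d\sin^2\theta\cos2\phi$, where $c_d$ is the dipolar coupling. At zero temperature the Fermi sea is open for densities $|n-\frac12|<(|\Delta|/2\pi^2t)\ln(8\mathrm et/|\Delta|)$, where $t$ is the hopping, and closed outside this range. The boundary is exact up to an error of order $(c_d/t)^2$ times logarithms. We also obtain it at finite temperature, together with the equation of state. The proof makes no Fermi liquid assumption.

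## I. Introduction

A Fermi surface changes its topology when it passes through a Van Hove singularity (VHS). In solids this Lifshitz transition [1] is usually reached through pressure or doping. Dipolar gases offer another route, because the exchange part of the dipole-dipole interaction deforms the Fermi surface [2]. The deformation has been observed with magnetic atoms [3] and recently with polar molecules [4].

Van Loon, Katsnelson, Chomaz and Lemeshko [5] proposed that on an isotropic square lattice the deformation alone drives a Lifshitz transition. Their evidence was a dual boson calculation at one coupling and one temperature, supported by a nearest-neighbor Hartree-Fock estimate. A related transition of coupled chains had been found in Hartree-Fock theory, where it is of first order [6]. Neither treatment bounds the correlations that it omits. This matters because the weak-coupling transition occurs close to half-filling, where nesting and the VHSs make perturbation theory most singular.

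The rigorous results known to us do not reach this regime. Convergent expansions for the Hubbard model need a temperature above an exponentially small scale, and either a regular Fermi surface [7] or exact half-filling [8]. The zero-temperature construction of Ref. [9] needs an asymmetric, regular Fermi surface. The analysis of VHSs in Ref. [10] holds order by order in the coupling. The kinetic-time result of Ref. [11] is for fixed positive temperature in four or more dimensions. Lapa's bounds on Hubbard occupation numbers [12] hold in the ground state, but their energy resolution is of first order in the interaction, which is the size of the deformation itself.

In this work we improve that resolution to second order, up to logarithms, near the half-filled Fermi surface. This establishes the transition of Ref. [5] at weak coupling and gives its phase diagram in closed form for all dipole orientations. The bounds are uniform in the system size and hold down to $T=0$, whether or not the ground state develops pairing or density-wave order.

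## II. Dipolar fermions near half-filling

We consider single-component fermions on a periodic $L\times L$ lattice with even $L$, and set $t=k_B=1$. The Hamiltonian is $H=H_0+H_1$, with

$$
H_0=\sum_k\varepsilon_kc_k^\dagger c_k,\qquad H_1=\frac12\sum_x\sum_{r\in\mathbb Z^2\setminus\{0\}}V(r)\,c_x^\dagger c_{x+r}^\dagger c_{x+r}c_x, \tag{1}
$$

and $\varepsilon_k=-2(\cos k_x+\cos k_y)$. Fourier transforms of operators are defined by $O_k=L^{-1}\sum_xe^{-ik\cdot x}O_x$. For dipoles along $\hat d$, with polar angle $\theta$ and azimuth $\phi$, the interaction is $V(r)=c_d[1-3(\hat r\cdot\hat d)^2]/|r|^3$.

We allow any real, even $V$ with

$$
\sum_r|V(r)|\le U,\qquad |V(r)|\le U/|r|^3 . \tag{2}
$$

Dipoles satisfy this with $U=19c_d$. Throughout, $U$ is smaller than a fixed numerical constant, $L\ge U^{-2}$, and

$$\ell=\ln(1/U).$$

The constants $C_i$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of all parameters.

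Averages are taken in the Gibbs state of $K=H-\mu_0\hat N$. At $T=0$ this is the equal mixture of the ground states. We write $\mu_0=\mu+\frac12\sum_rV(r)$, so that $\mu$ is measured from its Hartree value at half-filling. With eigenvalues $K_i$ and weights $p_i$, the spectral function is

$$
A(\omega,k)=\sum_{i,j}(p_i+p_j)\,|\langle i|c_k|j\rangle|^2\,\delta(\omega-K_j+K_i). \tag{3}
$$

It has unit weight, and

$$n_k=\langle c_k^\dagger c_k\rangle=\int f(\omega)A(\omega,k)\,d\omega,$$

where $f$ is the Fermi function and $f(0)=\frac12$. The density is $n=L^{-2}\sum_kn_k$. As in Ref. [5], the Fermi sea is the set where $n_k>\frac12$.

## III. The Lifshitz transition at weak coupling

Let $\gamma(r)$ be the one-body density matrix of the free half-filled sea. We compare the exact system with the band

$$
E_k=\varepsilon_k+\Sigma_k-\mu,\qquad \Sigma_k=-\sum_rV(r)\gamma(r)\cos(k\cdot r). \tag{4}
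$$

Its saddle points are $X=(\pi,0)$ and $Y=(0,\pi)$, where $\Sigma_X=-\Delta$ and $\Sigma_Y=\Delta$. For dipoles, Appendix B gives

$$
\Delta=\kappa\,c_d\sin^2\theta\cos2\phi,\qquad \kappa=\frac{12}{\pi^2}\left(1-2^{-5/2}\right)\zeta(\tfrac52)\,\beta(\tfrac52)\approx1.274 . \tag{5}
$$

Here $\zeta$ and $\beta$ are the Riemann and Dirichlet functions. Keeping only nearest neighbors gives the value $12/\pi^2$ of Ref. [5].

The first result is that this band determines the topology of the exact Fermi sea.

**Theorem 1 (Fermi sea).** Let $0\le T\le\ell^{-4}$ and $|\mu|\le1$. For a suitable $C_1$, set

$$\delta=C_1U\ell^4(U+T+|\mu|),\qquad \eta=3C_1U\ell^4(U+T).$$

Then $n_k>\frac12$ wherever $E_k\le-\delta$, and $n_k<\frac12$ wherever $E_k\ge\delta$. The sets $\{k:E_k\le s\}$ with $|s|\le\delta$, which thus bound the sea from inside and outside, have the following shapes.

- **(a) Closed sea.** If $\mu<-|\Delta|-\eta$, they are discs, and $n_k<\frac12$ on the whole zone boundary.
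- **(b) Open sea.** If $|\mu|<|\Delta|-\eta$, they are annuli that wind around the Brillouin zone. For $\Delta>0$, we have $n_k>\frac12$ on the whole line $k_y=0$ and $n_k<\frac12$ on the whole line $k_y=\pi$. For $\Delta<0$, the roles of $k_x$ and $k_y$ are exchanged.
- **(c) Closed hole pocket.** If $\mu>|\Delta|+\eta$, they are complements of discs, and $n_k>\frac12$ on both axes.

The three cases exclude one another. For $T\lesssim U$ the uncertainty $\eta$ is $O(U^2\ell^4)$, while $\Delta$ is of order $U$ for generic orientations.

Theorem 1 follows from a bound on the spectral function, which is our main technical result.

**Theorem 2 (spectral function).** Let $\Lambda_k=U+T+|\mu|+|\varepsilon_k|$. For all $T\ge0$, $\mu$ and $k$,

$$
\int\min\left\{(\omega-E_k)^2,\Lambda_k^2\right\}A(\omega,k)\,d\omega\le\delta_k^2,\qquad\delta_k=C_0U\ell^4\Lambda_k . \tag{6}
$$

The elementary second-moment bound has $O(U^2)$ on the right-hand side, so it cannot resolve a splitting of order $U$. At $X$ and $Y$, for $T,|\mu|\lesssim U$, Eq. (6) gives $O(U^4\ell^8)$. All but a fraction $O(U\ell^8)$ of the spectral weight then lies within $U^{3/2}$ of $-\mu-\Delta$ and $-\mu+\Delta$, respectively. The two Van Hove branches seen in Ref. [5] are therefore present in the exact spectrum.

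Experiments fix the density, so we also need the equation of state. Define

$$
\mathcal N(\mu)=\frac1{2\pi^2}\left[\mu\ln\frac8{\pi T}-\pi T\sum_\pm\operatorname{Im}\ln\Gamma\!\left(\frac12+i\frac{\mu\pm\Delta}{2\pi T}\right)\right]. \tag{7}
$$

At $T=0$ this becomes $(4\pi^2)^{-1}\sum_\pm(\mu\pm\Delta)\ln(16\mathrm e/|\mu\pm\Delta|)$.

**Theorem 3 (phase boundary).** For $0\le T\le\ell^{-4}$ and $|\mu|\le1$,

$$
n=\tfrac12+\mathcal N(\mu)+O\!\left[(U+|\mu|)(U+T+|\mu|)\,\ell^8\right]. \tag{8}
$$

Let $n_*=\mathcal N(|\Delta|)$ and $w=C_2U(U+T)\ell^8$, for a suitable $C_2$. Then

- case (a) holds if $n<\frac12-n_*-w$;
- case (b) holds if $|n-\frac12|<n_*-w$;
- case (c) holds if $n>\frac12+n_*+w$.

Restoring $t$, the two zero-temperature transitions of the dipolar gas occur at

$$
n=\frac12\pm\frac{|\Delta|}{2\pi^2t}\ln\frac{8\mathrm e\,t}{|\Delta|}+O\!\left(\frac{c_d^2}{t^2}\ln^8\frac t{c_d}\right). \tag{9}
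$$

For example, take in-plane dipoles and a density slightly below $\frac12$ that lies inside the open phase at $\phi=0$. As $\phi$ goes from $0$ to $\pi/2$, the sea is first open along $k_x$, then closed, and finally open along $k_y$.

Equation (8) also controls the density response. At $T=0$ and $|\mu|\lesssim U$, average the compressibility over an interval of $\mu$ much wider than $w$. The result is the average of $(4\pi^2)^{-1}\ln(256/|\mu^2-\Delta^2|)$, which has one peak at each transition. If a transition is of first order, as in the scenario of Ref. [6], its density jump is at most $O(w)$.

The parameters of Ref. [5] are $c_d=0.5t$, $T=0.2t$, $\theta=\pi/2$ and $\phi=0$. They lie outside the proven regime. Evaluating Eq. (7) there nevertheless gives $\frac12-n_*\approx0.39$, inside the interval from $0.38$ to $0.40$ found numerically in that work.

## IV. Conclusions

We have shown that a weak anisotropic interaction changes the topology of the exact Fermi sea on an isotropic square lattice, and we have located the change with a relative error that vanishes at weak coupling. The three theorems concern quantities measured by band mapping, momentum-resolved spectroscopy and in-situ density imaging. They apply to every interaction obeying Eq. (2), including quadrupolar ones, with $\Delta$ given by Eq. (B2).

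The constants have not been optimized, so the theorems do not certify a particular experimental coupling. They also do not determine the order of the transition inside the window of width $w$, or the susceptibility at nonzero momentum.

## Appendix A: The dressed fermion operator

Here we prove Theorem 2. We remove the non-resonant scattering processes by one step of a Schrieffer-Wolff-type dressing [13]; see Ref. [14] for a recent rigorous use of such dressings at low density. We bound cubic operators through their anticommutators, a device familiar from correlation estimates [15]. Lemma 1 adapts the sector decomposition of Ref. [8]. The resonant processes are controlled by Lemma 3.

### 1. A first bound

Define

$$(O,O')=\langle\{O^\dagger,O'\}\rangle,\qquad \|O\|_K^2=(O,O),\qquad \mathcal LO=[O,K].$$

The map $\mathcal L$ is self-adjoint for this inner product, and $A(\omega,k)$ is its spectral measure in the unit vector $c_k$. In terms of the operator norm, $\|O\|_K\le\sqrt2\|O\|$ and $\|O\|^2\le\|\{O,O^\dagger\}\|$.

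The equation of motion is

$$
\mathcal Lc_k=(\varepsilon_k-\mu_0)c_k+J_k,\qquad J_x=[c_x,H_1]=\sum_rV(r)\,c_{x+r}^\dagger c_{x+r}c_x. \tag{A1}
$$

Odd operators with disjoint supports anticommute, and two given pairs of sites overlap for at most four relative translations. Hence

$$
\sum_y\|\{\varphi_x,\varphi'_y\}\|\le8\qquad\text{for }\varphi,\varphi'\in\{c,\ c^\dagger,\ J/U,\ J^\dagger/U\}. \tag{A2}
$$

In particular, $\|J_q\|_K^2\le8U^2$ for every momentum $q$.

Fix $k$ and write $\Lambda=\Lambda_k$. Since $|\Sigma_k|\le U/2$, Eq. (A1) gives $\|(\mathcal L-E_k)c_k\|_K\lesssim U$. This proves Eq. (6) for $\Lambda\ge1$, so we assume $\Lambda<1$.

For every $q$, Eq. (A1) also gives $\int(\omega-\varepsilon_q)^2A(\omega,q)\,d\omega\lesssim\Lambda^2$. The weight in $|\omega-\varepsilon_q|>|\varepsilon_q|/2$ is therefore $O(\Lambda^2/\varepsilon_q^2)$. On the remaining frequencies, $f$ differs from the step $\Theta(-\varepsilon_q)$ by at most $e^{-|\varepsilon_q|/2T}\lesssim T^2/\varepsilon_q^2$. Thus

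$$
|n_q-\Theta(-\varepsilon_q)|\lesssim\min\{1,\Lambda^2/\varepsilon_q^2\}, \tag{A3}
$$

a bound of the type found in Ref. [12].

### 2. Energy shells

Fix a smooth even function $\chi$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

**Lemma 1.** Let $F\in C^2$ be supported in $[-2,2]$, let $U\le\omega\le8$, and put $P(x)=L^{-2}\sum_qF(\varepsilon_q/\omega)e^{iq\cdot x}$. Then

$$
\|P\|_1\lesssim\ell\,\|F\|_{C^2},\qquad\|P\|_2^2\lesssim\omega\ell\,\|F\|_\infty^2 .
$$

Moreover, the fraction of momenta with $|\varepsilon_q|\le2\omega$ is $O(\omega\ell)$.

*Proof.* Put $q=(u+v,u-v)$, so that $\varepsilon_q=-4\cos u\cos v$. This substitution only relabels Fourier coefficients. Let $I\lesssim\ell$ be the least nonnegative integer with $2^{-I}\le\omega$. Partition unity into the functions $\chi(2^i\cos u)-\chi(2^{i+1}\cos u)$ for $0\le i<I$, and $\chi(2^I\cos u)$ for $i=I$. Let $g_i$ be the corresponding piece of $F(\varepsilon_q/\omega)$.

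Set $\lambda_1=2^i$ and $\lambda_2=1/(2^i\omega)$. Both are at least $1/8$. On the support of $g_i$ we have $|\cos u|\le2/\lambda_1$ and $|\cos v|\le1/\lambda_2$. The support therefore has area $O(\omega)$, and

$$|\partial_u^\alpha\partial_v^{\alpha'}g_i|\lesssim\lambda_1^\alpha\lambda_2^{\alpha'}\|F\|_{C^2},\qquad\alpha,\alpha'\in\{0,1\}.$$

Apply the Cauchy-Schwarz inequality with the weight $(1+p^2/\lambda_1^2)(1+p'^2/\lambda_2^2)$, followed by Parseval's identity:

$$
\sum_{p,p'}|\hat g_i(p,p')|\lesssim(\lambda_1\lambda_2)^{1/2}\,\omega^{1/2}\|F\|_{C^2}=\|F\|_{C^2}.
$$

Summing over $i$ gives the first bound on the infinite lattice. Periodization cannot increase this norm.

The same partition shows that $\{|\varepsilon_q|\le2\omega\}$ has area $O(\omega\ell)$. Since $\varepsilon_q$ is Lipschitz and $\omega\ge1/L$, the fraction of grid points in this set obeys the same bound. Parseval's identity then bounds $\|P\|_2$. ∎

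We call $\psi_x=\sum_yP(x+r-y)\varphi_y$ a *leg* of scale $\omega$ and profile $F$. Here $r$ is any fixed displacement, $\varphi$ is one of the fields in Eq. (A2), and $\|F\|_\infty\le1$. Equation (A2) and Young's inequality give

$$
\|\psi_x\|^2\le8\|P\|_2^2\lesssim\omega\ell,\qquad\sum_y\|\{\psi_x,\psi_y'^\dagger\}\|\lesssim\ell^2\|F\|_{C^2}\|F'\|_{C^2}, \tag{A4}
$$

where $\psi'$ is a second leg with profile $F'$.

**Lemma 2.** Let $Q_x$ be a product, in any order, of three legs with scales $\omega\ge\omega'\ge\omega''$. If their profiles have $C^2$ norm at most $B$, then $\|Q_k\|\lesssim B\ell^2(\omega\omega')^{1/2}$.

*Proof.* We have $\|Q_k\|^2\le L^{-2}\sum_{x,y}\|\{Q_x,Q_y^\dagger\}\|$. Moving three legs past three legs writes $\{Q_x,Q_y^\dagger\}$ as nine terms. Each contains one anticommutator between a leg at $x$ and a leg at $y$, two further legs at $x$, and two at $y$. By Eq. (A4), the anticommutator summed over $y$ contributes $O(B^2\ell^2)$. The other four legs contribute $O(\ell^2\omega\omega')$. ∎

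Now set $\omega_j=2^{|j|}\Lambda$ and decompose $c_x=\sum_jc_x^j$ into legs of scale $\omega_j$. The profile is $\chi(z)$ for $j=0$, and $\Theta(\pm z)[\chi(z)-\chi(2z)]$ for $\pm j>0$. We stop at the first $|j|$ with $\omega_j\ge4$, so there are $O(\ell)$ shells. Shell $j\ne0$ is supported in $\omega_j/2\le\operatorname{sgn}(j)\,\varepsilon_q\le2\omega_j$. Summing Eq. (A3) over shells gives

$$
L^{-2}\sum_q|n_q-\Theta(-\varepsilon_q)|\lesssim\Lambda\ell. \tag{A5}
$$

Call $c^j$ with $j>0$, and $c^{j\dagger}$ with $j<0$, *lowering* legs. Call their adjoints *raising* legs. Any two lowering legs anticommute, because positive and negative shells are disjoint. By translation invariance, Eq. (A3) and Lemma 1, a lowering leg $a$ in shell $j$ satisfies

$$
\langle a_x^\dagger a_x\rangle\lesssim\Lambda^2\ell/\omega_j. \tag{A6}
$$

**Lemma 3.** Let $a$ and $b$ be lowering legs with scales in $[\omega/8,\omega]$. Let $d$ be any $c^j$ or $c^{j\dagger}$ with $\omega_j\le\omega$. Displacements are allowed. Then $Q_x=b_x^\dagger d_xa_x$ satisfies $\|Q_k\|_K\lesssim\Lambda\ell^2$.

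*Proof.* All anticommutators of these legs are numbers, and $\{a_x,b_y\}=0$. Reordering gives

$$
\begin{aligned}
\{Q_x,Q_y^\dagger\}={}&b_x^\dagger\Big[\{a_x,a_y^\dagger\}d_xd_y^\dagger-\{d_x,a_y^\dagger\}a_xd_y^\dagger+\{a_x,d_y^\dagger\}a_y^\dagger d_x\Big]b_y\\
&+a_y^\dagger\Big[\{b_y,b_x^\dagger\}d_y^\dagger d_x-\{d_y^\dagger,b_x^\dagger\}b_yd_x+\{b_y,d_x\}b_x^\dagger d_y^\dagger\Big]a_x\\
&-\{d_x,d_y^\dagger\}\,b_x^\dagger a_y^\dagger a_xb_y .
\end{aligned}
$$

Each of the seven terms has a raising leg on the far left and a lowering leg on the far right. By the Cauchy-Schwarz inequality and Eq. (A6), these two contribute $O(\Lambda^2\ell/\omega)$ to the expectation value. The two middle legs have combined norm $O(\omega\ell)$. The anticommutator summed over $y$ is $O(\ell^2)$. Hence $\|Q_k\|_K^2\lesssim\Lambda^2\ell^4$. ∎

### 3. Sorting the scattering processes

Expand $J_x$ into the monomials $Q_x=c_{x+r}^{j_1\dagger}c_{x+r}^{j_2}c_x^{j_3}$, with coefficients $V(r)$. All estimates below are uniform in $r$, so the sum over $r$ costs a factor $U$.

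Let $h$ be the largest of $|j_1|,|j_2|,|j_3|$, and $h'$ the second largest. Call a leg *dominant* if its index obeys $|j|\ge h-3$. There are three cases.

**(i) $h\le3$.** There are $O(1)$ such triples, and Lemma 2 gives $\|Q_k\|\lesssim\Lambda\ell^2$.

**(ii) $h\ge4$, with both a raising and a lowering dominant leg.** There are $O(\ell^2)$ such triples. Reorder each into $\pm b^\dagger da$. The contractions produced in this way leave a single annihilation leg, and so contribute a multiple of $c_k$. Lemma 3 bounds the rest by $O(\Lambda\ell^2)$.

**(iii) $h\ge4$, with all dominant legs of the same kind.** Commuting with $H_0$ multiplies each momentum component of $Q_x$ by $\Omega=\varepsilon_{q_2}+\varepsilon_{q_3}-\varepsilon_{q_1}$. The dominant legs contribute to $\Omega$ with the same sign, and one of them contributes at least $\omega_h/2$ in magnitude. Each non-dominant leg contributes at most $\omega_h/8$. Hence $\omega_h/4\le|\Omega|\le6\omega_h$.

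Fix a smooth, compactly supported function $G(z)=\int\hat G(s)e^{isz}ds$ that equals $1/z$ for $\frac14\le|z|\le6$. Let $Q_x(s)$ be $Q_x$ with each momentum component multiplied by $e^{is\Omega/\omega_h}$. The phase factorizes over the legs. Since $\omega_j\le\omega_h$, $Q_x(s)$ is again a product of three legs, now with $B\lesssim(1+|s|)^2$. The operator

$$
\tilde Q_x=\omega_h^{-1}\int\hat G(s)\,Q_x(s)\,ds
$$

satisfies $[\tilde Q_x,H_0]=Q_x$. Lemma 2 and the rapid decay of $\hat G$ give $\|\tilde Q_k\|\lesssim\ell^2\,2^{-(h-h')/2}$.

Commuting with $H_1$ replaces one leg at a time by the corresponding leg of $J$ or $-J^\dagger$. Lemma 2 covers these legs as well, so $\|[\tilde Q_k,H_1]\|\lesssim U\ell^2\,2^{-(h-h')/2}$. The sum of $2^{-(h-h')/2}$ over all triples is $O(\ell^2)$.

Let $S_k$ be the sum of $V(r)\tilde Q_k$ over $r$ and over the triples of case (iii). Collecting the three cases, there is a number $z_k$ such that

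$$
J_k=[S_k,H_0]+z_kc_k+R_k, \tag{A7}
$$

$$
\|S_k\|\lesssim U\ell^4,\qquad\|[S_k,H_1]\|\lesssim U^2\ell^4,\qquad\|R_k\|_K\lesssim U\Lambda\ell^4 .
$$

### 4. Proof of Theorem 2

Since $[S_k,\hat N]=S_k$, Eqs. (A1) and (A7) give

$$
\mathcal L(c_k-S_k)=E'c_k+R',
$$

where $E'=\varepsilon_k-\mu_0+z_k$ and $R'=R_k-[S_k,H_1]+\mu_0S_k$. Because $|\mu_0|\le\Lambda$ and $U\le\Lambda$, we have $\|R'\|_K\lesssim U\Lambda\ell^4$.

To identify $E'$, take the inner product with $c_k$. Using $\|\mathcal Lc_k\|_K\lesssim\Lambda$, we find $E'=(c_k,\mathcal Lc_k)+O(U\Lambda\ell^4)$. Evaluating the anticommutator gives the exact sum rule

$$
(c_k,\mathcal Lc_k)=\varepsilon_k-\mu_0+\sum_rV(r)\,L^{-2}\sum_q\left[1-e^{i(k-q)\cdot r}\right]n_q .
$$

By Eq. (A5), replacing $n_q$ with $\Theta(-\varepsilon_q)$ costs $O(U\Lambda\ell)$. Replacing the sum over $q$ with an integral costs $O\big(\sum_r|V(r)|\min\{1,|r|/L\}\big)=O(U^2)$. The resulting expression is $E_k$. Thus $|E'-E_k|\lesssim U\Lambda\ell^4$. As $|E_k|\le\Lambda$,

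$$
\|(\mathcal L-E_k)(c_k-S_k)\|_K=\|(E'-E_k)c_k+R'+E_kS_k\|_K\lesssim U\Lambda\ell^4 .
$$

Finally, the spectral theorem gives

$$
\big\|\min\{|\mathcal L-E_k|,\Lambda\}\,c_k\big\|_K\le\|(\mathcal L-E_k)(c_k-S_k)\|_K+\Lambda\|S_k\|_K\lesssim U\Lambda\ell^4 .
$$

Squaring yields Eq. (6). ∎

## Appendix B: Estimates for the Hartree-Fock band

### 1. The splitting

In the variables of Lemma 1, the half-filled sea is the square $|u|,|v|<\pi/2$, so the integral defining $\gamma(r)$ factorizes. For $r=(r_1,r_2)\neq0$,

$$
\gamma(r)=\frac{2(-1)^{r_2}}{\pi^2(r_1^2-r_2^2)}\quad\text{if }r_1+r_2\text{ is odd}, \tag{B1}
$$

and $\gamma(r)=0$ otherwise. Hence $\Sigma_{k+(\pi,\pi)}=-\Sigma_k$, and

$$
\Delta=\frac2{\pi^2}\sum_{r_1+r_2\text{ odd}}\frac{V(r)}{r_2^2-r_1^2}. \tag{B2}
$$

For dipoles, the reflections $r_1\leftrightarrow r_2$ and $r_1\to-r_1$ remove every part of $V$ except $-\frac32c_d\sin^2\theta\cos2\phi\,(r_1^2-r_2^2)/|r|^5$. Therefore

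$$\Delta=\frac3{\pi^2}\,c_d\sin^2\theta\cos2\phi\sum_{r_1+r_2\text{ odd}}|r|^{-5}.$$

The classical lattice sum is $\sum_{r\ne0}|r|^{-2s}=4\zeta(s)\beta(s)$. The even sites form a copy of $\mathbb Z^2$ scaled by $\sqrt2$ and contribute a fraction $2^{-s}$ of it. Setting $s=5/2$ proves Eq. (5).

### 2. Level sets

With $p=r_1+r_2$ and $p'=r_1-r_2$ we have $|r|^2\ge|pp'|$. Equations (2) and (B1) then give

$$\sum_r|r|^2|V(r)\gamma(r)|\lesssim U\sum_{p,p'\text{ odd}}|pp'|^{-3/2}\lesssim U.$$

Thus $\|\Sigma\|_{C^2}\lesssim U$. Since $\Sigma$ is even and periodic, its gradient vanishes at $(0,0)$, $X$, $Y$ and $(\pi,\pi)$.

Move a distance $s\le\pi$ from $X$ or $Y$ along an axis or along the zone boundary. Then $\varepsilon$ changes by $2(1-\cos s)$ in magnitude, while $\Sigma$ changes by $O(Us^2)$. So on each axis $E_k$ is largest at the saddle point, and on each boundary line it is smallest there.

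Next, choose $t_x,t_y=1+O(U)$ so that $\bar\varepsilon_k=-2t_x\cos k_x-2t_y\cos k_y$ agrees with $\varepsilon+\Sigma$ at $(0,0)$ and $X$. By symmetry it then agrees at all four points, and $\Delta=2(t_y-t_x)$. Let $\varrho(k)$ be the distance to the nearest of these points, and put $\sigma=\varepsilon+\Sigma-\bar\varepsilon$. For $0\le\lambda\le1$,

$$|\sigma|\lesssim U\varrho^2,\qquad|\nabla\sigma|\lesssim U\varrho,\qquad|\nabla(\bar\varepsilon+\lambda\sigma)|\gtrsim\varrho.$$

Following Moser's deformation argument [16], consider the vector field

$$
-\sigma\,\frac{\nabla(\bar\varepsilon+\lambda\sigma)}{|\nabla(\bar\varepsilon+\lambda\sigma)|^2},
$$

extended by zero at the four points. Its Lipschitz constant is $O(U)$, and $\bar\varepsilon+\lambda\sigma$ is constant along its flow in $\lambda$. The flow therefore carries each sublevel set of $\bar\varepsilon$ onto the corresponding set of $\varepsilon+\Sigma$. It preserves winding and changes areas by a factor $1+O(U)$.

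Inside the band, the sublevel sets of $\bar\varepsilon$ are discs below $-|\Delta|$, winding annuli between $-|\Delta|$ and $|\Delta|$, and complements of discs above $|\Delta|$. The same thus holds for $\varepsilon+\Sigma$.

### 3. Density of states

Convolving two one-dimensional densities of states gives the standard result for $\bar\varepsilon$ inside its band:

$$
\bar\nu(E)=\frac{\mathsf K(m)}{2\pi^2\sqrt{t_xt_y}},\qquad m=1-\frac{E^2-\Delta^2}{16t_xt_y}.
$$

Here $\mathsf K$ is the complete elliptic integral with parameter $m$, replaced by $m^{-1/2}\mathsf K(1/m)$ when $m>1$. Near $m=1$, both forms equal $\frac12\ln(16/|1-m|)\,[1+O(|1-m|)]$.

The density of states $\nu$ of $\varepsilon+\Sigma$ is even in $E$, and by the flow argument it equals $[1+O(U)]\bar\nu$. For almost all real $E$, therefore,

$$
\nu(E)=\nu_0(E)+O\!\left[(U+|E|)\left(1+\big|\ln|E^2-\Delta^2|\big|\right)\right],\qquad\nu_0(E)=\frac1{4\pi^2}\ln\frac{256}{|E^2-\Delta^2|}. \tag{B3}
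$$

In particular, $\nu$ has only logarithmic singularities. Since $L\ge U^{-2}$, the fraction of grid momenta with $|E_k|\le s$ is $O(s\ell)$ whenever $s\ge U^2$.

## Appendix C: Occupation numbers and density

Put $\tau_k=\max\{T,|E_k|\}\le\Lambda_k$. By Theorem 2, the spectral weight outside $|\omega-E_k|<\tau_k/2$ is at most $4\delta_k^2/\tau_k^2$. Inside this interval, $|f'|\le2T^{-1}e^{-|E_k|/2T}$, and the integral of $|\omega-E_k|A(\omega,k)$ is at most $\delta_k$. Hence

$$
|n_k-f(E_k)|\le\frac{4\delta_k^2}{\tau_k^2}+\frac{2\delta_k}Te^{-|E_k|/2T}. \tag{C1}
$$

The last term is absent at $T=0$.

**Proof of Theorem 1.** Suppose $|E_k|\ge20\delta_k$. The right-hand side of Eq. (C1) is then at most $0.11\,|E_k|/\tau_k$. On the other hand,

$$|f(E_k)-\tfrac12|\ge\tfrac12\tanh(\tfrac12)\,|E_k|/\tau_k>0.23\,|E_k|/\tau_k.$$

So $n_k-\frac12$ has the sign of $-E_k$. Take $C_1=80C_0$. Since $\Lambda_k\le2(U+T+|\mu|)+|E_k|$ and $U\ell^4$ is small, $|E_k|\ge\delta$ implies $|E_k|\ge20\delta_k$. This proves the first assertion.

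In cases (a)–(c), the distance $g=\big||\mu|-|\Delta|\big|$ exceeds $\eta$. As $|\mu|\le U/2+g$,

$$\delta\le\eta/2+C_1U\ell^4g<g.$$

Neither saddle energy $-\mu\pm\Delta$ lies in $[-\delta,\delta]$, and neither does a band edge. The statements about shapes and lines now follow from Appendix B.2. ∎

**Proof of Theorem 3.** We sum Eq. (C1) over $k$, using $\delta_k\lesssim\delta+U\ell^4|E_k|$. This gives

$$
|n_k-f(E_k)|\lesssim U^2\ell^8+\min\{1,\delta^2/E_k^2\}+\mathbf 1_{T\ge\delta}\,\frac\delta T\,e^{-|E_k|/4T}.
$$

For $T<\delta$, the exponential term has been absorbed into the second term. By the counting bound of Appendix B.3, the last two terms average to $O(\delta\ell)$.

Because $f$ is monotone and $E_k$ is Lipschitz, replacing the momentum sum of $f(E_k)$ with an integral costs $O(L^{-1}\ln L)=O(U^2\ell)$. Since $\nu$ is even,

$$
n=\frac12+\int\nu(E)\,[f(E-\mu)-f(E)]\,dE+O\!\left[U(U+T+|\mu|)\ell^8\right]. \tag{C2}
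$$

We now replace $\nu$ with $\nu_0$ using Eq. (B3). The weight $|f(E-\mu)-f(E)|$ is at most $1$ and has integral $|\mu|$. Its first and second absolute moments are $O(|\mu|(|\mu|+T))$. Energies within $U$ of $\pm\Delta$ contribute an error $O(U^2\ell)$. Elsewhere the logarithm in Eq. (B3) is $O(\ell+|E|)$, so the error is $O(|\mu|(U+T+|\mu|)\ell)$.

The integral with $\nu_0$ is evaluated using the standard digamma identity

$$
\int[-f'(E)]\ln|E-s|\,dE=\ln(2\pi T)+\operatorname{Re}\psi\!\left(\frac12+\frac{is}{2\pi T}\right).
$$

One integration over $\mu$ gives $\mathcal N(\mu)$ of Eq. (7). This proves Eq. (8).

Finally, apply Eq. (8) at the four chemical potentials $\pm|\Delta|\pm2\eta$, all of which are $O(U)$. The function $\mathcal N$ is odd and varies by $O(\eta\ell)$ over intervals of length $2\eta$. For large enough $C_2$, the four densities therefore lie within $w$ of the corresponding values $\frac12\pm n_*$. The exact density is nondecreasing in $\mu$, by convexity of the grand partition function's logarithm, and this persists at $T=0$. Each of the three conditions on $n$ thus implies the corresponding condition on $\mu$ in Theorem 1. ∎
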